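\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The scaled circular Jacobi density to all orders]{The Fourier transform of the scaled circular Jacobi $\beta$ ensemble density to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming certain large $N$ expansions, Forrester and Shen computed to fifth order the small $\tau$ expansion of the Fourier transform of the circular Jacobi $\beta$ ensemble density, scaled about its Fisher--Hartwig singularity. We determine this expansion completely and unconditionally, for all admissible parameters. The scaled Fourier coefficients converge for every $\tau\notin2\pi\mathbb Z$. The expansion coefficients are moments of the Laguerre $\beta$ ensemble continued in the matrix size, and obey a simple recurrence. We find their large order asymptotics and the exact radius of convergence in every case. The zeros in $u=2/\beta$, observed at low orders to lie on the unit circle, do not all stay there: the property fails at order eight for the coefficient of the second power of the charge, and at all large orders for each even power.
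\end{abstract}

\maketitle

\section{Introduction}\label{S1}
The circular Jacobi $\beta$ ensemble consists of $N$ points $z_l=e^{i\theta_l}$ with joint probability density function (PDF) proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N w^{\rm(cJ)}(\theta_l)\prod_{1\le j<k\le N}|z_k-z_j|^\beta,\qquad
w^{\rm(cJ)}(\theta)=e^{q(\theta-\pi)}|1-e^{i\theta}|^{\beta p}\quad(0<\theta<2\pi).
\end{equation}
Throughout, $\beta>0$, $p>-1/\beta$ and $q\in\mathbb R$ are arbitrary. The restriction on $p$ is that needed to normalise (\ref{pdf}). We write
\[
\kappa=\beta/2,\qquad u=2/\beta,\qquad a=\kappa p-iq,\qquad b=\bar a=\kappa p+iq,
\]
so that the weight is $(1-z)^a(1-\bar z)^b$ with principal branches. The density has Fourier coefficients $c_k=\langle\sum_l z_l^k\rangle$. Magnifying the neighbourhood of the singularity until the mean spacing is one turns its Fourier series into a Fourier integral, and leads to the limit
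\begin{equation}\label{cinf}
c_\infty(\tau)=\lim_{N\to\infty,\ 2\pi k/N\to\tau}c_k .
\end{equation}
Since $c_{-k}=\bar c_k$, it is enough to consider $\tau>0$.

For $(p,q)=(1,0)$, the function $1+c_\infty$ is the bulk structure function of the circular $\beta$ ensemble. Forrester, Jancovici and McAnally \cite{FJM} studied its expansion for $0<\tau<\min(2\pi,\pi\beta)$, starting from exact formulas at rational $\beta$. The coefficients computed there and in \cite{WF,Fo21} are polynomials in $u$ which, apart from a factor of $u$, have interlacing zeros on the circle $|u|=1$.

Forrester and Shen \cite{FS} took up the expansion
\begin{equation}\label{ser}
c_\infty(\tau)=\sum_{j=0}^\infty\alpha_j(\beta,p,q)\Big(\frac{\tau}{2\pi}\Big)^j,\qquad\tau>0,
\end{equation}
for general $p$ and $q$. For $\beta=2$ and $4$ they derived recurrences for the coefficients. Their main result for general $\beta$, \cite[Prop.~4.2]{FS}, is the evaluation of $\alpha_0,\dots,\alpha_5$ from the loop equation hierarchy. It presupposes that the limit (\ref{cinf}) exists and can be read off from a $1/N$ expansion of a particular form. They also observed that, at these orders, the coefficient of each power of $p$ in $\alpha_j|_{q=0}$ again has its zeros on $|u|=1$.

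Much has since been learnt about general $\beta$. Building on \cite{LV}, Qu and Valk\'o \cite{QV} expressed the scaled density for $q=0$, $p>0$ in terms of a diffusion and an infinite system of differential equations. Assiotis \cite{As} used this system to obtain the leading large distance term for $p=1$. Assiotis and Najnudel \cite{AN} gave formulas for all bulk correlations of the circular $\beta$ ensemble, and finite size corrections for (\ref{pdf}) with $\beta=1$ or $\beta$ even are treated in \cite{FS26}. To our knowledge, neither the general term of (\ref{ser}) nor its convergence was known for general parameters.

To state our formula, let $m_1,m_2,\epsilon_1,\epsilon_2$ be indeterminates. Set $w_n^{(0)}=m_1\delta_{n,1}$, $w_0^{(j)}=0$, and for $j,n\ge1$
\begin{equation}\label{rec}
w_n^{(j)}=\big(m_1+(n-1)\epsilon_1\big)w_{n-1}^{(j-1)}+\sum_{l=n}^{j}\Big(m_2+\frac{j-l}{l}\,\epsilon_2\Big)w_l^{(j-1)} .
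\end{equation}
Then $w_n^{(j)}=0$ for $n>j+1$, and $M_j(m_1,m_2;\epsilon_1,\epsilon_2):=w_1^{(j)}$ is a homogeneous polynomial of degree $j+1$. We will prove that for every $j\ge0$
\begin{equation}\label{main}
\alpha_j=\frac{(-1)^j}{\kappa^{j+1}j!}\,M_j(-b,\,a+1-\kappa;\,1,-\kappa).
\end{equation}

Section \ref{S2} replaces the loop equation hierarchy by a tridiagonal system which is exact at finite $N$. In Section \ref{S3} we deduce that the limit (\ref{cinf}) exists for all $\tau\notin2\pi\mathbb Z$ (Theorem \ref{Tlim}). Section \ref{S4} proves (\ref{main}) (Theorem \ref{Tcoef}), identifies $M_j$ with a Laguerre $\beta$ ensemble moment, and finds its large $j$ form. It follows that the radius of convergence of (\ref{ser}) is exactly $\min(2\pi,\pi\beta)$ outside two explicit families of parameters, for which it is also determined (Theorem \ref{Trad}). Section \ref{S5} shows that the unit circle property does not persist. The coefficient of $p^2$ in $\alpha_8$ has a zero in $(-1,0)$ (Proposition \ref{P8}), and for each even $m$ the coefficient of $p^m$ in $\alpha_j$ has a zero asymptotic to $-4(m+1)/(\pi^2j)$ (Theorem \ref{Tzero}). Consequences and remaining questions are collected in Section \ref{S5}.

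\section{A closed system of loop equations}\label{S2}
\subsection{Moments of the Schur function}
Let $(\mu_1,\dots,\mu_N)$ be independent of the $z_l$, with the Dirichlet distribution whose parameters all equal $\kappa$. For $|x|<1$ define
\[
g(x)=\sum_{l=1}^N\mu_l\frac{xz_l}{1-xz_l},\qquad B(x)=\frac{g(x)}{1+g(x)},\qquad
y_n(x)=\langle B(x)^n\rangle=\sum_{k\ge n}y_{n,k}x^k .
\]
As $\Re g>-1/2$, the Schwarz lemma gives $|B(x)|\le|x|$. From $g=\sum_{n\ge1}B^n$ and $\langle\mu_l\rangle=1/N$,
\begin{equation}\label{ck}
c_k=N\sum_{n=1}^k y_{n,k}\qquad(k\ge1).
\end{equation}

\begin{proposition}\label{Psys}
With $y_0=1$, we have for all $n\ge1$
\begin{equation}\label{E}
\kappa(1-x)\Big(Ny_n-\frac xn y_n'\Big)=(n+1+a)y_{n+1}-(n+a)y_n+x\big((n-1-b)y_{n-1}-(n-b)y_n\big).
\end{equation}
\end{proposition}

\begin{proof}
For distinct $x,\xi$ in the unit disc put
\[
\Pi=\prod_l\frac{(1-xz_l)^\kappa}{(1-\xi z_l)^\kappa},\quad
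U=\sum_l\frac{\xi z_l}{1-\xi z_l},\quad U_2=\sum_l\frac{\xi z_l}{(1-\xi z_l)^2},\quad \tilde U=\sum_l\frac{xz_l}{1-xz_l},
\]
and $h(z)=\xi(1-z)/(1-\xi z)$. Since $\beta p>-1$, the product of $h(z_l)\Pi$ and the PDF is absolutely continuous in $\theta_l$ and vanishes at $\theta_l=0,2\pi$. Applying $-i\partial/\partial\theta_l$ to it, integrating, and summing over $l$ therefore gives zero. The derivatives of $h$, the weight, the product of differences and $\Pi$ contribute the averages of $\Pi$ times, respectively,
\begin{gather*}
-(1-\xi)U_2,\qquad -b\xi N-(a+b\xi)U,\qquad-\kappa(1-\xi)(U^2+NU-U_2),\\
-\kappa(1-\xi)U_2+\kappa\frac{\xi(1-x)}{\xi-x}(U-\tilde U).
\end{gather*}
Let $\vartheta=\xi\partial_\xi$, $K=\kappa N$ and $\Psi=\langle\Pi\rangle$. Using $\vartheta\Pi=\kappa U\Pi$, $\vartheta^2\Pi=\kappa(U_2+\kappa U^2)\Pi$ and $x\partial_x\Pi=-\kappa\tilde U\Pi$, we obtain
\[
\vartheta(\vartheta+K+a)\Psi-\xi(\vartheta-b)(\vartheta+K)\Psi=\kappa\frac{\xi(1-x)}{\xi-x}(\vartheta+x\partial_x)\Psi .
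\]
In the variables $(x,s)$ with $\xi=x(1+s)$, we have $\vartheta=(1+s)\partial_s$ and
\[
\partial_s(\vartheta+K+a)\Psi-x(\vartheta-b)(\vartheta+K)\Psi=\kappa(1-x)s^{-1}x\partial_x\Psi .
\]

The Dirichlet average of $(1-s\sum_l\mu_lX_l)^{-K}$ is $\prod_l(1-sX_l)^{-\kappa}$. Hence $\Psi=\sum_n(K)_n\,g_ns^n/n!$, where $g_n=\langle g^n\rangle$ and $(K)_n$ is the rising factorial. Comparing coefficients of $s^{n-1}$ gives
\[
\frac\kappa n(1-x)xg_n'=(1-x)(K+n)(g_n+g_{n+1})+ag_n-x(n-1-b)(g_{n-1}+g_n).
\]
With $\mathsf d=g\,d/dg$, this is the case $f(g)=g^n$ of
\[
\kappa(1-x)x\frac{d}{dx}\langle f\rangle=\big\langle(1-x)(1+g)(K+\mathsf d)\mathsf df+a\,\mathsf df-x(1+g)(\mathsf d-b)f'\big\rangle .
\]
Because $g={\rm O}(x)$, this identity of power series in $x$ extends to every power series $f(g)$. Take $f=B^n$. Then $\mathsf df=nB^n(1-B)$, $f'=nB^{n-1}(1-B)^2$, $1+g=(1-B)^{-1}$ and $(1+g)\mathsf d=B\,d/dB$, and (\ref{E}) results.
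\end{proof}

\subsection{A bound uniform in $N$}
Below, $C$ denotes constants which may depend on $\beta,p,q$ but not on $N$ or $n$. The next proof separates off an independent boundary phase, a device also underlying \cite{LV,QV}.

\begin{proposition}
For $|x|<1$ and $n\ge1$,
\begin{equation}\label{bd}
|y_n(x)|\le\Big|\frac{(-b)_n}{(1+a)_n}\Big|\le Cn^{-1-\beta p}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $p=q=0$. Killip and Nenciu \cite{KN} proved that the Verblunsky coefficients of $\sum_l\mu_l\delta_{\bar z_l}$ are then independent, each with a rotation invariant law. By Geronimus' theorem they are the Schur parameters of $B(x)/x$, and multiplying them all by a constant $\zeta$ of modulus one multiplies $B$ by $\zeta$; see \cite[Ch.~1 and 3]{Si}. So $\zeta B$ has the law of $B$. Since $|B(1)|=1$, it follows that $B(1)$ is uniform on the circle and independent of the function $B/B(1)$.

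Now $1-B(x)=\prod_l(1-xz_l)/Q(x)$, where $Q(x)=\sum_l\mu_l\prod_{j\ne l}(1-xz_j)$ has no zeros in $|x|\le1$. The fraction is in lowest terms and $Q(0)=1$, so $Q$ is determined by $B/B(1)$. Continuing the logarithms from $x=0$ to $x=1$ gives
\[
\sum_l\log(1-z_l)=\log Q(1)+\log(1-B(1)).
\]
Thus $\prod_lw^{\rm(cJ)}(\theta_l)$ equals $w^{\rm(cJ)}(\arg B(1))$ times a function of $B/B(1)$. For general $p,q$ the independence therefore persists, and $\arg B(1)$ has density proportional to $w^{\rm(cJ)}$. Consequently $|y_n(x)|\le|\langle B(1)^n\rangle|$, and $\langle B(1)^n\rangle=(-b)_n/(1+a)_n$ by Cauchy's beta integral.
\end{proof}

\section{The scaled limit}\label{S3}
\subsection{The limiting system}
Define the tridiagonal operator
\[
(Tv)_n=(n-1-b)v_{n-1}-(2n+a-b)v_n+(n+1+a)v_{n+1}\qquad(n\ge1).
\]
Since $b=\bar a$, an exponentially decaying sequence with $v_0=0$ satisfies
\begin{equation}\label{diss}
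\Re\sum_{n\ge1}\bar v_n(Tv)_n=-\mathcal D(v),\qquad\mathcal D(v):=\sum_{n\ge0}(n+\tfrac12)|v_{n+1}-v_n|^2 .
\end{equation}
The right hand side does not involve $p$ or $q$. This is what allows all parameters to be treated at once.

\begin{proposition}\label{PY}
As $N\to\infty$, $y_n(e^{-\sigma/N})$ converges locally uniformly in $\Re\sigma>0$. The limits $Y_n(\sigma)$ satisfy $Y_0=1$ and
\begin{equation}\label{Y}
\kappa\sigma\,(Y_n+Y_n'/n)=(TY)_n .
\end{equation}
\end{proposition}

\begin{proof}
By Montel's theorem, every subsequence has a further subsequence along which all the limits exist. They obey (\ref{Y}) by (\ref{E}), and they obey the bound (\ref{bd}). Let $d$ be the difference of two such limits. It suffices to show that $d=0$ for real $\sigma>0$.

For $0<\rho<1$ put $v_n=\rho^nd_n$. Multiply the equation for $d_n$ by $\rho^{2n}\bar d_n$ and sum. By (\ref{diss}),
\begin{multline*}
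\frac{\kappa\sigma}2\frac{d}{d\sigma}\sum_n\frac{|v_n|^2}n+\kappa\sigma\sum_n|v_n|^2+\mathcal D(v)\\
=\Re\sum_n\big((n-b)(\rho-1)+(n+1+b)(\rho^{-1}-1)\big)v_n\bar v_{n+1}.
\end{multline*}
The bracket is ${\rm O}(n(1-\rho)^2+(1-\rho))$, and $d_n\to0$ uniformly in $\sigma$ as $n\to\infty$. So the right hand side tends to zero uniformly as $\rho\to1$. With $\mathcal E(\sigma)=\sum_n|d_n|^2/n$, Fatou's lemma gives
\[
\frac\kappa2\mathcal E(\sigma_1)+\int_{\sigma_0}^{\sigma_1}\mathcal D(d)\,\frac{d\sigma}\sigma\le\frac\kappa2\mathcal E(\sigma_0)\qquad(0<\sigma_0<\sigma_1).
\]
By (\ref{bd}), $\mathcal E$ is bounded. Hence $\mathcal D(d)\to0$ along some sequence $\sigma_0\to0$. As $d_0=0$, each $d_n$ tends to zero along this sequence, and so does $\mathcal E$ by dominated convergence. Thus $\mathcal E(\sigma_1)=0$.
\end{proof}

\begin{remark}
For $q=0$, setting $\sigma=-i\lambda$ and dividing $Y_n$ by $(-b)_n/(1+a)_n$ turns (\ref{Y}) into the system that Qu and Valk\'o \cite{QV} derived by It\^o calculus.
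\end{remark}

\subsection{Convergence of the Fourier coefficients}
We use the variable $t=\tau/2\pi$. For $\varphi\in C_c^\infty(\mathbb R)$ and $\tilde\varphi(\sigma)=\int\varphi(t)e^{\sigma t}dt$, Fourier inversion gives
\begin{equation}\label{inv}
\sum_k\varphi(k/N)y_{n,k}=\frac1{2\pi i}\int_{\Re\sigma=1}\tilde\varphi(\sigma)\,y_n(e^{-\sigma/N})\,d\sigma .
\end{equation}
So the measures $\sum_ky_{n,k}\delta_{k/N}$ converge to distributions $R_n$ supported on $[0,\infty)$, with $|R_n(\varphi)|\le Cn^{-1-\beta p}\|\varphi\|_{C^2}$ for $\varphi$ supported in a fixed interval. Put
\[
r_n(k)=Ny_{n,k},\qquad s_m(k)=\sum_{n\ge1}n^{-m}r_n(k),
\]
so that $s_0(k)=c_k$ for $k\ge1$ by (\ref{ck}).

For $m\ge1$, the measures $N^{-1}\sum_ks_m(k)\delta_{k/N}$ converge as distributions to $\sum_nn^{-m}R_n$, by (\ref{bd}). For $m=0$ we sum (\ref{E}) over $n$:
\[
\kappa(1-x)\Big(N\sum_{n\ge1}y_n-x\frac d{dx}\sum_{n\ge1}\frac{y_n}n\Big)=-(1+a)y_1-bx .
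\]
At $x=e^{-\sigma/N}$ with $\Re\sigma=1$ we have $N|1-x|\ge1/2$, and the $\sigma$ derivative of $\sum y_n/n$ is bounded and convergent by Cauchy's formula. So $\sum y_n$ is bounded and convergent on this line, and the measures for $m=0$ also converge, to a distribution $R$. Passing to the limit in (\ref{E}) and in its sum gives
\begin{gather}
\kappa\frac d{dt}\Big(\Big(1-\frac tn\Big)R_n\Big)=(TR)_n,\qquad R_0=\delta_0,\label{Rn}\\
\kappa\frac d{dt}\Big(R-t\sum_{n\ge1}\frac{R_n}n\Big)=-(1+a)R_1-b\,\delta_0 .\label{R}
\end{gather}

\begin{theorem}\label{Tlim}
There is a continuous function $c_\infty$ on $\mathbb R\setminus2\pi\mathbb Z$ such that $c_k-c_\infty(2\pi k/N)\to0$ as $N\to\infty$, uniformly for $2\pi k/N$ in compact subsets of $\mathbb R\setminus2\pi\mathbb Z$. On $\Omega=(0,\infty)\setminus\mathbb Z$ the distribution $R$ is the function $c_\infty(2\pi t)$.
\end{theorem}

\begin{proof}
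Write $\nabla f(k)=N(f(k)-f(k-1))$. The coefficient of $x^k$ in (\ref{E}) reads
\begin{multline}\label{disc}
\kappa\nabla\Big[\Big(1-\frac k{Nn}\Big)r_n\Big](k)=(n+1+a)r_{n+1}(k)-(n+a)r_n(k)\\
+(n-1-b)r_{n-1}(k-1)-(n-b)r_n(k-1).
\end{multline}

We first bound each $r_n$. Call a set of smooth functions bounded if their supports lie in one compact subset of $\Omega$ and their derivatives of each order are uniformly bounded. For $|\lambda|\le\pi N$ let $\zeta=e^{i\lambda/N}$ and $F_n[\varphi]=\sum_k\varphi(k/N)\zeta^ky_{n,k}$. We claim that for each $m\ge0$, uniformly for $\varphi$ in a bounded set and $N$ large,
\begin{equation}\label{F}
|F_n[\varphi]|\le Cn^m(1+|\lambda|)^{-m}.
\end{equation}
The case $m=0$ follows from (\ref{inv}) applied to $y_n(\zeta x)$. Set $\psi=\varphi/(1-t/n)$ and $\psi_+(t)=\psi(t+1/N)$. Summing (\ref{disc}) against $\psi(k/N)\zeta^k/N$ gives
\begin{multline*}
\kappa N(1-\zeta)F_n[\varphi]=\kappa\zeta F_n[(1-t/n)N(\psi_+-\psi)]+(n+1+a)F_{n+1}[\psi]-(n+a)F_n[\psi]\\
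+\zeta(n-1-b)F_{n-1}[\psi_+]-\zeta(n-b)F_n[\psi_+],
\end{multline*}
where $F_0[\psi_+]=0$. The test functions on the right form a bounded set as $\varphi$, $n$ and large $N$ vary, and $N|1-\zeta|\ge2|\lambda|/\pi$. This proves (\ref{F}) by induction. Now
\[
\varphi(k/N)r_n(k)=\frac1{2\pi}\int_{-\pi N}^{\pi N}F_n[\varphi]\,\zeta^{-k}\,d\lambda,
\]
so the case $m=3$ gives $|r_n(k)|+|\nabla r_n(k)|\le Cn^3$ locally, meaning for $k/N$ in a compact subset of $\Omega$.

In particular $s_5$ and $\nabla s_5$ are locally bounded. Let $0\le m\le4$, and suppose the same holds for $s_{m+1},\dots,s_5$. Put $\phi_n=n^{-m}$ for $n\ge1$ and $\phi_0=0$. Summing (\ref{disc}) against $\phi_n$ gives, for $k\ge2$,
\[
\kappa\nabla\Big(s_m-\frac kNs_{m+1}\Big)=\sum_{n\ge1}(n+a)(\phi_{n-1}-\phi_n)r_n(k)+\sum_{n\ge1}(n-b)(\phi_{n+1}-\phi_n)r_n(k-1).
\]
The two coefficients on the right are $mn^{-m}$ and $-mn^{-m}$, up to linear combinations of the $n^{-m'}$ with $m<m'\le4$ and remainders ${\rm O}(n^{-5})$. So the right hand side is $(m/N)\nabla s_m+{\rm O}(1)$, and $\nabla s_m$ is locally bounded. Then so is $s_m$, since its averages against test functions converge.

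Descending to $m=0$ shows that $c_k$, as a function of $k/N$, is locally bounded and locally Lipschitz on $\Omega$, uniformly in $N$. It converges to $R$ as a distribution, so the Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\subsection{The interval $0<\tau<2\pi$}
Here (\ref{Rn}) is an initial value problem, to which the classical methods of Ovsyannikov and Holmgren apply.

\begin{proposition}\label{PV}
The system
\begin{equation}\label{V}
\kappa\frac d{dt}\Big(\Big(1-\frac tn\Big)V_n\Big)=(TV)_n,\qquad V_0=0,\qquad V_n(0)=-\frac b\kappa\,\delta_{n,1},
\end{equation}
has a solution analytic in a complex neighbourhood of $[0,1)$, in which $\sum_nV_n$ converges locally uniformly. On $(-\infty,1)$ we have $R=\chi_{t>0}\sum_nV_n$, with $\chi$ the indicator function.
\end{proposition}

\begin{proof}
Fix $0<t_1<1$ and truncate (\ref{V}) to $n\le L$ by setting $V_{L+1}=0$. The truncated solution is analytic for $|t|<1$. Put $X_n=(1-t/n)V_n$. For almost every $t\in[0,t_1]$,
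\[
\kappa\frac d{dt}|X_n|\le(n-1+|b|)|V_{n-1}|-2n|V_n|+(n+1+|a|)|V_{n+1}| .
\]
Hence for $1\le\rho\le2$, with $C$ independent of $L$,
\[
\sum_n\rho^n\frac d{dt}|X_n|\le C\sum_n\big(n(\rho-1)^2+1\big)\rho^n|X_n| .
\]
Choose $\rho(t)=1+1/(1+2Ct)$, so that $\rho'/\rho\le-C(\rho-1)^2$. Gronwall's inequality bounds $\sum_n\rho(t)^n|X_n|$ on $[0,t_1]$, uniformly in $L$.

Let $\rho_0=\rho(t_1)>1$. Along a short complex segment $t_0+se^{i\phi}$ issuing from $t_0\in[0,t_1]$, the system gives $\sum\rho^n\frac d{ds}|X_n|\le C_1\sum n\rho^n|X_n|$. So $\sum(\rho_0e^{-C_1s})^n|X_n|$ is non-increasing for small $s$. It follows that $|V_n|\le C\rho_0^{-n/2}$ in a neighbourhood of $[0,t_1]$ independent of $L$. Letting $L\to\infty$ along a subsequence gives a solution of (\ref{V}). Its Taylor coefficients at $0$ are determined by (\ref{V}), so it does not depend on $t_1$.

On $(-\infty,t_1)$ the distributions $d_n=R_n-\chi_{t>0}V_n$ satisfy (\ref{Rn}) with $d_0=0$. Suppose they all vanish for $t<t_0$, as they do when $t_0=0$. Let $t_0+\varepsilon<t_1$, and let $\varphi$ be smooth and vanish for $t\ge t_0+\varepsilon$. Then $|d_n(\varphi)|\le C_\varepsilon\|\varphi\|$ for all $n$, where the norm is that of $C^2[t_0-\varepsilon,t_0+\varepsilon]$. Moreover
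\[
d_n(\varphi)=(Td)_n(I_n\varphi),\qquad I_n\varphi(t)=\frac1\kappa\int_t^\infty\frac{\varphi(s)}{1-s/n}\,ds .
\]
Iterating $m$ times expresses $d_n(\varphi)$ as a sum of at most $3^m$ terms. Each has a coefficient bounded by $C^m(n+m)!/n!$ and a test function of norm at most $C^m\varepsilon^{m-2}\|\varphi\|/(m-2)!$. If $\varepsilon$ is below a threshold independent of $t_0$ and $n$, the total tends to zero as $m\to\infty$. So all $d_n$ vanish for $t<t_0+\varepsilon$, and by repetition for $t<t_1$.

Finally, summing (\ref{V}) over $n$ shows that $\chi_{t>0}\sum V_n$ satisfies (\ref{R}) in place of $R$. Both vanish for $t<0$, so they agree.
\end{proof}

\begin{remark}
The scaled density, extended periodically, is $\rho_N(x)=1+N^{-1}\sum_{k\ne0}c_ke^{-2\pi ikx/N}$. Let $\hat f(\tau)=\int f(x)e^{-i\tau x}dx$ be smooth, with compact support containing no non-zero multiple of $2\pi$. Theorem \ref{Tlim} and Proposition \ref{PV} give
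\[
\lim_{N\to\infty}\int f(x)(\rho_N(x)-1)\,dx=\frac1{2\pi}\int\hat f(\tau)c_\infty(\tau)\,d\tau .
\]
In this sense $c_\infty$ is the Fourier transform of the limiting density minus one.
\end{remark}

\section{The expansion coefficients}\label{S4}
\subsection{A recurrence for general $\beta$}

\begin{theorem}\label{Tcoef}
The restriction of $c_\infty$ to $(0,2\pi)$ extends analytically to a complex neighbourhood of $[0,2\pi)$. Its Taylor series at the origin is (\ref{ser}), with $\alpha_j$ given by (\ref{main}) for all $j\ge0$.
\end{theorem}

\begin{proof}
Analyticity follows from Theorem \ref{Tlim} and Proposition \ref{PV}. Write $V=\sum_jV^{(j)}t^j$ and $D={\rm diag}(1,2,\dots)$. Then (\ref{V}) says
\[
V^{(j)}=\Big(D^{-1}+\frac T{\kappa j}\Big)V^{(j-1)} .
\]
Identify a finitely supported sequence $v$ with the polynomial $F(z)=\sum_{n\ge1}v_nz^n$. Then $\alpha_j$ is the value of $V^{(j)}$ at $z=1$, $D=z\,d/dz$, and
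\[
TF=(1-z)^2F'+(1-z)(b+a/z)F-(1+a)F'(0).
\]
In the basis $\phi_l=z(1-z)^{l-1}$, for which $\phi_1+\dots+\phi_l=1-(1-z)^l$, this gives
\[
D^{-1}\phi_l=\frac1l\sum_{n=1}^l\phi_n,\qquad-T\phi_l=(l-b)\phi_{l+1}+(1+a)\sum_{n=1}^l\phi_n .
\]
So the coordinates of $(-1)^j\kappa^{j+1}j!\,V^{(j)}$ in this basis satisfy (\ref{rec}) and its initial condition, with parameters $(-b,a+1-\kappa;1,-\kappa)$. It remains to note that $\phi_n(1)=\delta_{n,1}$.
\end{proof}

\begin{remark} $ $\\
1.~With $\epsilon=\epsilon_1+\epsilon_2$ one finds $M_0=m_1$, $M_1=m_1m_2$, $M_2=m_1m_2(m_1+m_2+\epsilon)$ and
\[
M_3=m_1m_2\big(m_1^2+3m_1m_2+m_2^2+3\epsilon(m_1+m_2)+2\epsilon^2-\epsilon_1\epsilon_2\big).
\]
The last two reproduce $\alpha_2$ and $\alpha_3$ as given in \cite{FS}.\\
2.~For $\tau$ of either sign, \cite{FS} writes the expansion as $\sum_j(\tilde h_j+h_j\,{\rm sgn}\,\tau)\tau^j$. From $c_\infty(-\tau)=\overline{c_\infty(\tau)}$ we have, for all $j$,
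\[
h_j=\frac{\alpha_j-(-1)^j\bar\alpha_j}{2(2\pi)^j},\qquad\tilde h_j=\frac{\alpha_j+(-1)^j\bar\alpha_j}{2(2\pi)^j}.
\]
\end{remark}

\subsection{Moments of the Laguerre $\beta$ ensemble}
For $\gamma>-1$ let $\langle\cdot\rangle_L$ be the average with respect to the PDF on $(0,\infty)^L$ proportional to $\prod_l\lambda_l^\gamma e^{-\lambda_l}\prod_{j<k}|\lambda_k-\lambda_j|^{2\kappa}$.

\begin{proposition}\label{PLag}
If $m_1=\kappa L$ and $m_2=\gamma+1+\kappa(L-1)$, then
\[
M_j(m_1,m_2;1,-\kappa)=\kappa\Big\langle\sum_{l=1}^L\lambda_l^j\Big\rangle_L .
\]
\end{proposition}

\begin{proof}
Work with formal series in $1/x$. Put $\xi=x-s$ and
\[
\Pi=\prod_l\Big(1-\frac s{x-\lambda_l}\Big)^{-\kappa},\quad U=\sum_l\frac1{\xi-\lambda_l},\quad U_2=\sum_l\frac1{(\xi-\lambda_l)^2},\quad\tilde U=\sum_l\frac1{x-\lambda_l}.
\]
Integrate by parts as in Proposition \ref{Psys}, now with $\partial/\partial\lambda_l$ and $h(\lambda)=\lambda/(\xi-\lambda)$. The four contributions are
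\[
\xi U_2,\qquad(\gamma-\xi)U+L,\qquad\kappa\xi(U^2-U_2),\qquad\kappa\xi U_2+\kappa xs^{-1}(\tilde U-U).
\]
Therefore $\Phi(x,s)=\langle\Pi\rangle_L$ satisfies
\[
(x-s)\Phi_{ss}+(\gamma-x+s)\Phi_s+m_1\Phi+\kappa xs^{-1}\Phi_x=0 .
\]
Substituting $\Phi=1+\sum_{n\ge1}\frac{s^n}{n!}\sum_{j\ge n-1}w_n^{(j)}x^{-j-1}$ gives $w_1^{(0)}=m_1$ and, for $j\ge1$,
\[
w_l^{(j)}-w_{l+1}^{(j)}=(m_1+l-1)w_{l-1}^{(j-1)}+(\gamma+1-l-\kappa j/l)w_l^{(j-1)} .
\]
The sum of this over $l\ge n$ is (\ref{rec}) with $(\epsilon_1,\epsilon_2)=(1,-\kappa)$. The coefficient of $s$ in $\Phi$ is $\kappa\langle\tilde U\rangle_L$, and the result follows.
\end{proof}

Mezzadri and Reynolds \cite[\S5.1]{MR} evaluated these moments, for $L\ge j$, as a sum over partitions. For a box $\square$ of a partition $\nu$ in row $r$ and column $r'$, let $A$ and $\ell$ be its arm and leg lengths and put $c(\square)=(r'-1)\epsilon_1+(r-1)\epsilon_2$. Their result is that $\kappa\langle\sum\lambda_l^j\rangle_L$ equals the right hand side of (\ref{part}) at the parameters of Proposition \ref{PLag}. Both sides of (\ref{part}) are rational and homogeneous of degree $j+1$, so they agree identically. Transposing the partitions interchanges $\epsilon_1$ and $\epsilon_2$. We thus have the following closed form.

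\begin{corollary}
For $j\ge1$,
\begin{equation}\label{part}
M_j=-j\epsilon_1\epsilon_2\sum_{|\nu|=j}\frac{\prod_{\square\ne(1,1)}c(\square)\ \prod_{\square}(m_1+c(\square))(m_2+c(\square))}{\prod_{\square}\big(\epsilon_1A-\epsilon_2(\ell+1)\big)\big(\epsilon_1(A+1)-\epsilon_2\ell\big)} .
\end{equation}
In particular $M_j$ is symmetric in $m_1,m_2$ and in $\epsilon_1,\epsilon_2$, and
\begin{equation}\label{dual}
\alpha_j=-\frac1{j!}M_j(p+iuq,\ 1-u-p+iuq;\ 1,-u).
\end{equation}
\end{corollary}

\subsection{Large order asymptotics and the radius of convergence}

\begin{proposition}\label{Pasy}
Let $\omega=m_1+m_2+\eta-1$. As $j\to\infty$,
\begin{equation}\label{asy}
\frac{M_j(m_1,m_2;1,\eta)}{j!}=j^\omega\Big(\frac{\Gamma(1-\eta)}{\Gamma(m_1)\Gamma(m_2)}+{\rm O}(j^{-1})\Big),
\end{equation}
locally uniformly for $|\eta|<1$ and $m_1,m_2\in\mathbb C$. The formula also holds for any $\eta<0$ when one of $-m_1/\eta$, $-m_2/\eta$ is a non-negative integer.
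\end{proposition}

\begin{proof}
By symmetry we may run (\ref{rec}) with $(\epsilon_1,\epsilon_2)=(\eta,1)$. Then $v^{(j)}=w^{(j)}/j!$ satisfies $v^{(j)}=H_jv^{(j-1)}$, where on the unit vectors
\begin{equation}\label{H}
H_je_l=\Big(\frac1l+\frac{m_2-1}j\Big)(e_1+\dots+e_l)+\frac{m_1+l\eta}j\,e_{l+1}\qquad(1\le l\le j).
\end{equation}
Given a compact set of parameters, choose an integer $d\ge1$ for which $|\eta|+(1+|m_2-1|)/(d+1)<1$ on it. Put
\[
W_n=\binom{n+d-1}d,\qquad\|v\|=\sum_{n\ge2}W_n|v_n| .
\]
Since $W_{l+1}=W_l(l+d)/l$ and $W_1+\dots+W_l=W_l(l+d)/(d+1)$,
\[
\frac{\|H_je_l\|}{W_l}\le\Big(1+\frac dl\Big)\Big[\frac1{d+1}+\frac{|m_1|}j+\frac lj\Big(|\eta|+\frac{|m_2-1|}{d+1}\Big)\Big].
\]
For $l_0\le l\le j$ with $l_0$ large, this is at most a constant less than one, by the choice of $d$. For each fixed $l\ge2$ it tends to $(1+d/l)/(1+d)\le3/4$. Hence there is $\varrho<1$ such that for large $j$
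\begin{equation}\label{contr}
\|v^{(j)}\|\le\varrho\,\|v^{(j-1)}\|+C|v_1^{(j-1)}|/j .
\end{equation}
On the other hand, by (\ref{H}) the sum $\Sigma_j=\sum_{n\ge1}v_n^{(j)}$ obeys
\begin{equation}\label{Sig}
\Sigma_j=\Big(1+\frac\omega j\Big)\Sigma_{j-1}+\frac{\eta+m_2-1}j\sum_l(l-1)v_l^{(j-1)} .
\end{equation}

Let $S_j=j^{-\omega}\Sigma_j$ and $Z_j=j^{1-\Re\omega}\|v^{(j)}\|$. As $|v_1^{(j)}-\Sigma_j|\le\|v^{(j)}\|$ and $W_l\ge l$, for some $\varrho'<1$ and large $j$,
\[
Z_j\le\varrho'Z_{j-1}+C|S_{j-1}|,\qquad|S_j-S_{j-1}|\le C(|S_{j-1}|+Z_{j-1})/j^2 .
\]
The maximum of $|S_j|$ and $(1-\varrho')Z_j/C$ thus grows by at most a factor $1+{\rm O}(j^{-2})$ at each step, and is bounded. It follows that $j^{-\omega}v_1^{(j)}=\mathcal C+{\rm O}(1/j)$ locally uniformly, with $\mathcal C$ analytic in $(\eta,m_1,m_2)$.

If $\eta<0$ and $m_1=-L\eta$ with $L$ a positive integer, only $l\le L$ occur in (\ref{H}). The argument then needs no restriction on $|\eta|$, and $\mathcal C$ is entire in $m_2$. For $L=0$ both $M_j$ and the constant in (\ref{asy}) vanish. The case $m_2=-L\eta$ follows by symmetry.

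To evaluate $\mathcal C$, take $\eta=-\kappa$ and $m_1,m_2$ as in Proposition \ref{PLag}. The Laguerre PDF has normalisation $\prod_{l=0}^{L-1}\Gamma(\gamma+1+l\kappa)\Gamma(1+(l+1)\kappa)/\Gamma(1+\kappa)$; see \cite[\S4.7]{Fo10}. Singling out one eigenvalue gives
\[
M_j=\frac{\Gamma(1+\kappa)}{\Gamma(m_1)\Gamma(m_2)}\int_0^\infty\lambda^{j+\omega}e^{-\lambda}\Big\langle\prod_{l=1}^{L-1}|1-\lambda_l/\lambda|^{2\kappa}\Big\rangle_{L-1}d\lambda .
\]
The inner average is ${\rm O}(1+\lambda^{-2\kappa(L-1)})$ and tends to one as $\lambda\to\infty$. So the integral is asymptotic to $j!\,j^\omega$, and $\mathcal C$ has the stated value at these parameters. Continuation in $m_2$ proves the second assertion.

For the first, fix real $m_2>m_1>0$. The value of $\mathcal C$ is now known at $\eta=-m_1/L$ for all large $L$. These points accumulate at the centre of the disc $|\eta|<1$, so the identity theorem gives the value for all $|\eta|<1$, and then for all $m_1,m_2$.
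\end{proof}

Identifying an amplitude by continuation from solvable cases is also the strategy of \cite{As}, where the solvable cases are the even values of $\beta$. To apply Proposition \ref{Pasy} we distinguish two exceptional families of parameters:
\begin{itemize}
\item[(C1)] $q=0$, and one of $-p$, $\ p-1+2/\beta$ is a non-negative integer;
\item[(C2)] $q=0$, and one of $\beta p/2$, $\ \beta(1-p)/2-1$ is a non-negative integer.
\end{itemize}

\begin{theorem}\label{Trad}
If $\beta<2$, or if {\rm(C1)} holds, then
\begin{equation}\label{I}
\alpha_j=\frac{(-1)^j}{\kappa^{j+1}}\,j^{-\beta-2iq}\Big(\frac{\Gamma(1+\kappa)}{\Gamma(-b)\Gamma(a+1-\kappa)}+{\rm O}(j^{-1})\Big).
\end{equation}
If $\beta>2$, or if {\rm(C2)} holds, then
\begin{equation}\label{II}
\alpha_j=-j^{-4(1-iq)/\beta}\Big(\frac{\Gamma(1+u)}{\Gamma(p+iuq)\Gamma(1-u-p+iuq)}+{\rm O}(j^{-1})\Big).
\end{equation}
For every $\beta>0$, the radius of convergence in $\tau$ of the series (\ref{ser}) is
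\[
\begin{cases}
\min(2\pi,\pi\beta)&\text{if neither {\rm(C1)} nor {\rm(C2)} holds,}\\
\pi\beta&\text{if only {\rm(C1)} holds,}\\
2\pi&\text{if only {\rm(C2)} holds.}
\end{cases}
\]
If both hold, the series terminates. Within its radius of convergence, the sum equals $c_\infty(\tau)$ for $0<\tau<2\pi$.
\end{theorem}

\begin{proof}
Let $m_1=-b$ and $m_2=a+1-\kappa$. Condition (C1) says that one of $m_1,m_2$ lies in $\kappa\mathbb Z_{\ge0}$, and (C2) that one lies in $\mathbb Z_{\le0}$. So (\ref{I}) and (\ref{II}) follow from Proposition \ref{Pasy} applied to (\ref{main}) and (\ref{dual}). The constant in (\ref{I}) vanishes exactly under (C2), and that in (\ref{II}) exactly under (C1). This gives the radius when exactly one condition holds, and when neither holds and $\beta\ne2$.

Suppose both hold. If $m_1m_2=0$, then $M_j=0$ for $j\ge1$ by (\ref{part}). Otherwise $\{m_1,m_2\}=\{\kappa L,-L'\}$ with $L,L'$ positive integers. Only partitions with at most $L$ rows and $L'$ columns then contribute to (\ref{part}), so $M_j=0$ for $j>LL'$.

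Suppose neither holds and $\beta=2$, so that $m_1,m_2$ are not integers. Haagerup and Thorbj{\o}rnsen \cite[Th.~6.4]{HT} computed the generating function of the moments of $m_1\times m_2$ complex Wishart matrices. In our notation it reads
\[
\sum_{j\ge0}M_{j+1}(m_1,m_2;1,-1)\frac{s^j}{j!}=m_1m_2\,\frac{{}_2F_1(1-m_1,1-m_2;2;s^2)}{(1-s)^{m_1+m_2}} .
\]
The coefficients are polynomials, so this holds for all $m_1,m_2$. The hypergeometric series does not terminate, so the right hand side is analytic for $|s|<1$ and singular at $s=-1$. The radius in $\tau$ is thus $2\pi$.

The last assertion follows from the analyticity in Theorem \ref{Tcoef}.
\end{proof}

\section{Zeros in the variable $u=2/\beta$}\label{S5}
\subsection{The case $q=0$ --- order eight}
Write $\alpha_j|_{q=0}=\sum_{m\ge1}P_{j,m}(u)\,p^m$. By (\ref{dual}), $-j!\,P_{j,m}(u)$ is the coefficient of $p^m$ in $M_j(p,\epsilon_1+\epsilon_2-p;\epsilon_1,\epsilon_2)$ at $(\epsilon_1,\epsilon_2)=(1,-u)$. Homogeneity and symmetry show that $P_{j,m}$ is a polynomial with
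\begin{equation}\label{pal}
P_{j,m}(u)=(-u)^{j+1-m}P_{j,m}(1/u).
\end{equation}
So the (anti-)palindromic structure found in \cite[\S5]{FS} for $j\le5$ holds at all orders. The unit circle property observed there does not.

\begin{proposition}\label{P8}
The polynomial $P_{8,2}$ has a zero in $(-1,0)$.
\end{proposition}

\begin{proof}
In (\ref{rec}) with parameters $(p,1-u-p;1,-u)$, write $w^{(j)}=pA^{(j)}-p^2\tilde A^{(j)}+{\rm O}(p^3)$. Then $A^{(0)}_n=\delta_{n,1}$, $\tilde A_n^{(0)}=0$, and
\begin{align*}
A_n^{(j)}&=(n-1)A_{n-1}^{(j-1)}+\sum_{l=n}^j\Big(1-\frac{uj}l\Big)A_l^{(j-1)},\\
\tilde A_n^{(j)}&=(n-1)\tilde A_{n-1}^{(j-1)}-A_{n-1}^{(j-1)}+\sum_{l=n}^j\Big(\Big(1-\frac{uj}l\Big)\tilde A_l^{(j-1)}+A_l^{(j-1)}\Big).
\end{align*}
Iteration gives the following values of $\tilde A_1^{(j)}=j!\,P_{j,2}(u)$:
\[
\begin{array}{c|rrrrrrrr}
j&1&2&3&4&5&6&7&8\\\hline
u=0&1&2&5&16&64&312&1812&12288\\
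u=-1&1&4&19&104&608&3304&8496&-216816
\end{array}
\]
The entries in the last column have opposite signs.
\end{proof}

\begin{remark}
For general $u$ the recurrence gives $60P_{5,2}=32-75u+90u^2-75u^3+32u^4$, the polynomial listed in \cite[\S5]{FS}, and
\[
7!\,P_{8,2}=(1-u)(1536-254u-4639u^2+7853u^3-4639u^4-254u^5+1536u^6).
\]
The negative zeros of the latter are approximately $-0.43$ and $-2.31$.
\end{remark}

\subsection{The case $q=0$ --- large order}

\begin{theorem}\label{Tzero}
Fix $m\ge1$ and $0<r<1$, and let $j$ be sufficiently large. If $m$ is odd, $P_{j,m}$ has no zero in $|u|\le r$. If $m$ is even, it has exactly one zero $u_{j,m}$ there. This zero is real and simple, and
\begin{equation}\label{loc}
u_{j,m}\sim-\frac{4(m+1)}{\pi^2j}\qquad(j\to\infty).
\end{equation}
Thus for every even $m$ and all large $j$, $P_{j,m}$ has the pair of zeros $u_{j,m}^{\pm1}$ off the unit circle.
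\end{theorem}

\begin{proof}
Let $f_m(u)$ be the coefficient of $p^m$ in $f(p,u)=1/(\Gamma(p)\Gamma(1-u-p))$. By (\ref{dual}), Proposition \ref{Pasy} and Cauchy's formula in $p$,
\begin{equation}\label{Plim}
j^{2u}P_{j,m}(u)\to-\Gamma(1+u)f_m(u)\qquad\text{locally uniformly in }|u|<1 .
\end{equation}
We determine the zeros of $f_m$ in the disc.

Cauchy's beta integral states that for $\Re u<1$
\[
\frac1{2\pi}\int_{-\pi}^\pi(1+e^{-i\theta})^{-u}e^{ip\theta}d\theta=\frac{\Gamma(1-u)}{\Gamma(1+p)\Gamma(1-u-p)} .
\]
Hence
\[
f_m(u)=\frac{i^{m-1}}{2\pi(m-1)!\,\Gamma(1-u)}\int_{-\pi}^\pi\theta^{m-1}\Big(2\cos\frac\theta2\Big)^{-u}e^{iu\theta/2}\,d\theta .
\]
Let $-1<u<1$. For odd $m$ only $\cos(u\theta/2)$ contributes, and it is positive, so $f_m(u)\ne0$. For even $m$ only $\sin(u\theta/2)$ contributes, and $\theta^{m-1}\sin(u\theta/2)$ has the sign of $u$. So $f_m$ then vanishes only at $u=0$, where
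\begin{equation}\label{fp}
f_m'(0)=\frac{(i\pi)^m}{2(m+1)(m-1)!} .
\end{equation}

Next we exclude non-real zeros. Gauss' product for the gamma function gives, locally uniformly,
\[
f(p,u)=\lim_{n\to\infty}\frac{n^{u-1}}{n!^2}G_n(p),\qquad G_n(p)=\prod_{k=0}^n(p+k)(k+1-u-p).
\]
For $\Im u>0$ the zeros of $G_n$ are simple, lie in $\Im p\le0$, and are not all real. So $\Im(G_n'/G_n)<0$ at all other points of $\Im p\ge0$, and the zeros of $G_n'$ lie in $\Im p<0$. By the Gauss--Lucas theorem the same holds for the higher derivatives, whence $G_n^{(m)}(0)\ne0$ for $n\ge m$. The entire function $f_m$ is not identically zero, so by Hurwitz's theorem it has no zeros with $\Im u>0$. By conjugation it has none with $\Im u<0$.

Hurwitz's theorem applied to (\ref{Plim}) now gives the stated number of zeros. For even $m$ the zero tends to $0$, and it is real because it is unique. As the derivatives in (\ref{Plim}) also converge,
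\begin{equation}\label{ujm}
P_{j,m}(0)=u_{j,m}\big(f_m'(0)+{\rm o}(1)\big).
\end{equation}

To estimate $P_{j,m}(0)$, return to the proof of Proposition \ref{Pasy} with $\eta=0$, $m_1=p$, $m_2=1-p$. Here $\omega=0$ and $\mathcal C=\sin(\pi p)/\pi$, and all estimates are locally uniform in $p$. The bound (\ref{contr}) also holds for the seminorm $\sum_{n\ge3}W_n|v_n|$, with $v_2$ in place of $v_1$. This seminorm is therefore ${\rm O}(j^{-2})$. Then (\ref{H}) gives
\[
jv_2^{(j)}=\tfrac12(j-1)v_2^{(j-1)}+p\,\mathcal C+{\rm O}(j^{-1}),
\]
so $jv_2^{(j)}\to2p\,\mathcal C$. By (\ref{Sig}), $j^2(\Sigma_j-\Sigma_{j-1})\to-2p^2\mathcal C$. Since $v_1^{(j)}=\Sigma_j-v_2^{(j)}+{\rm O}(j^{-2})$,
\[
v_1^{(j)}=\frac{\sin\pi p}\pi\Big(1+\frac{2p^2-2p}j\Big)+{\rm o}(j^{-1}).
\]
Now $P_{j,m}(0)$ is the coefficient of $p^m$ in $-v_1^{(j)}$. For even $m$ this gives $P_{j,m}(0)\sim2(i\pi)^{m-2}/((m-1)!\,j)$. Substituting this and (\ref{fp}) in (\ref{ujm}) proves (\ref{loc}). The reciprocal zero comes from (\ref{pal}).
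\end{proof}

\section{Discussion}\label{S5}
Theorem \ref{Tcoef} and Proposition \ref{PLag} can be summarised as the identity of power series
\[
c_\infty(\tau)=\Big\langle\sum_{l=1}^Le^{-\tau\lambda_l/(\pi\beta)}\Big\rangle_L\ \bigg|_{L=-p-2iq/\beta,\ \gamma=\beta p},
\]
in which each moment is continued as a polynomial in $L$. A Fisher--Hartwig singularity of charge $p$ thus behaves as a Laguerre ensemble with $-p$ eigenvalues, and the jump makes this number complex.

The two symmetries of $M_j$ account for features seen at low order in \cite{FS}. The symmetry in $\epsilon_1,\epsilon_2$ is the functional equation relating $\beta$ to $4/\beta$. The symmetry in $m_1,m_2$ shows by (\ref{dual}) that $\alpha_j$, for $j\ge1$, is unchanged by $p\mapsto1-2/\beta-p$. So it depends on $p$ only through $p(p-1+2/\beta)$. This extends to finite $\beta$ the dependence on $p(p-1)$ noted in \cite[\S5]{FS} for $\beta\to\infty$.

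Some exceptional set is unavoidable in Theorem \ref{Tlim}. For $\beta>4$ and parameters outside (C1), (\ref{II}) shows that $|c_\infty(\tau)|$ diverges like $(2\pi-\tau)^{4/\beta-1}$ as $\tau\to2\pi^-$. We have not determined the behaviour of $c_k$ when $k/N$ tends to a positive integer.

The unit circle property is false in general, but we do not settle whether it survives for the odd powers of $p$. These include $P_{j,1}$, related in \cite[\S5]{FS} to the structure function polynomials by linear response. For fixed odd $m$, Theorem \ref{Tzero} and (\ref{pal}) show only that all the zeros approach the circle as $j\to\infty$. Nor do we settle the corresponding question for the powers of $q$ at $p=0$.

\end{document}
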